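\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}^{1,2}(\R^N)}
\newcommand{\weak}{\rightharpoonup}

\title[The exact range of ground states for a critical system]{The exact range of positive ground states for a Schr\"odinger system with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary bounded domain $\Omega\subset\R^N$, $N\geq4$, we find all the pairs $(\lambda,\mu)\in\R^2$ for which
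\[
\begin{cases}
-\Delta u=\lambda u+u^{2^*-2}v&\hbox{in }\Omega,\\
-\Delta v=\mu v^{2^*-1}+u^{2^*-1}&\hbox{in }\Omega,\\
u=v=0&\hbox{on }\partial\Omega
\end{cases}
\]
has a positive ground state, all borderline cases included. For $N=4,5$ we also find the exact set of $\mu$ for which a positive solution exists for every $\lambda\in(0,\lambda_1(\Omega))$, and for positive $\mu$ in this set we obtain two solutions.
\end{abstract}

\maketitle

\section{Introduction}

The method of Brezis and Nirenberg \cite{BN} has been carried over to many elliptic systems with critical growth; see \cite{CZ,CZ2,FGS} for Schr\"odinger systems and \cite{BM,MS,Gluck} for general homogeneous nonlinearities. One tests the energy with a concentrating ground state of the limit system, and a lower order term brings the level below the threshold of compactness. This argument gives nothing when the lower order term vanishes on the ground states of the limit system.

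Such a situation occurs, in low dimensions and for large $\mu$, in the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-\Delta u=\lambda u+u^{2^*-2}v&\hbox{in }\Omega,\\
-\Delta v=\mu v^{2^*-1}+u^{2^*-1}&\hbox{in }\Omega,\\
u>0,\ v>0&\hbox{in }\Omega,\\
u=v=0&\hbox{on }\partial\Omega,
\end{cases}
\end{equation}
introduced by d'Avenia and Mederski \cite{DM}. Here $\lambda,\mu\in\R$, and $\Omega\subset\R^N$, $N\ge4$, is a bounded domain on which no regularity is assumed. The case $\mu=0$ reduces to a nonlocal equation and is studied in \cite{AD,ADV}; see \cite{GD} for related problems with a magnetic field.

We write $\lambda_1=\lambda_1(\Omega)$ for the first Dirichlet eigenvalue, $\|\cdot\|_r$ for the $L^r$-norm, and
\[
p:=2^*=\frac{2N}{N-2},\qquad q:=p-1,\qquad \|u\|:=\|\nabla u\|_2,\qquad [u]_\lambda^2:=\|u\|^2-\lambda\|u\|_2^2 .
\]
The solutions of \eqref{P} are the critical points with positive components of
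\[
\J(u,v)=\frac12[u]_\lambda^2+\frac1{2q}\|v\|^2-\frac{\mu}{pq}\|v\|_p^p-\frac1q\int|u|^qv,
\]
which is of class $C^1$ on $H:=H^1_0(\Omega)\times H^1_0(\Omega)$. As in \cite{DM}, a \emph{ground state} is a solution of \eqref{P} at which $\J$ attains its infimum on
\[
\cN:=\Big\{(u,v)\in H\setminus\{(0,0)\}\ \Big|\ [u]_\lambda^2=\int|u|^qv=\|v\|^2-\mu\|v\|_p^p\Big\}.
\]

For $N=4,5,6$ two values of $\mu$ are relevant:
\begin{equation}\label{mus}
\mu_N^*:=\sup_{m>0}\frac{pm^q}{(1+qm^2)^{p/2}-1},\qquad
\mu_N:=\sup_{m>0}\,(m^{p-3}-m^{p-1}).
\end{equation}
One has $\mu_4^*=\sqrt6/9$, $\mu_4=2\sqrt3/9$, $\mu_5^*\approx0.576$, $\mu_5=6\cdot7^{-7/6}\approx0.620$ and $\mu_6^*=\mu_6=1$. Theorem 1.1 of \cite{DM} (we refer to the arXiv version) states that a ground state exists for $\lambda\in(0,\lambda_1)$, provided that $0\le\mu\le\mu_N^*$ if $N\le6$, and $\mu\ge0$ if $N\ge7$. Nothing is proved there for $\mu>\mu_N^*$ and $\lambda\in(0,\lambda_1)$. Put
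\[
\K_N:=\begin{cases}(-\infty,\mu_N^*]&\hbox{if }N=4,5,\\ (-\infty,1)&\hbox{if }N=6,\\ \R&\hbox{if }N\ge7.\end{cases}
\]
Our main result decides the existence of ground states for all values of the parameters.

\begin{Th}\label{Main}
Let $N\geq4$ and $\lambda,\mu\in\R$.
\begin{enumerate}
\item If $\mu\in\K_N$, then \eqref{P} has a ground state if and only if $\lambda\in(0,\lambda_1)$.
\item If $\mu\notin\K_N$, then \eqref{P} has a ground state if and only if $\lambda\in[\lambda^*(\mu),\lambda_1)$, where $\lambda^*(\mu)\in(0,\lambda_1)$ is given by \eqref{lstar}. On $\R\setminus\K_N$ the function $\lambda^*$ is strictly increasing and, for some $c=c(\Omega)>0$,
\begin{equation}\label{bounds}
c\,\mu^{-2/q}\le\lambda_1-\lambda^*(\mu)<\lambda_1(\mu_N^*/\mu)^{2/q}.
\end{equation}
\end{enumerate}
\end{Th}

Part (1) is due to \cite{DM} for $\mu\geq 0$, and the standard argument also covers $\mu<0$. The new statement is (2). The interval there contains its left endpoint, whereas the scalar Brezis--Nirenberg problem in dimension three has no minimizer at its threshold \cite{Druet}. Part (2) also shows that the case $N=6$, $\mu=1$ has to be removed from \cite[Theorem 1.1]{DM}: the test pair used there has a factor $\sqrt{1-\mu}$ in its first component.

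For $N=4,5$ and $\mu_N^*<\mu\le\mu_N$ there is thus no ground state when $\lambda$ is small. Nevertheless \eqref{P} remains solvable in the whole interval $(0,\lambda_1)$. Let $\cN_*:=\{(u,v)\in\cN\mid u\neq0,\ v\neq 0\}$; this set contains all the solutions of \eqref{P}.

\begin{Th}\label{Two}
Let $N=4,5$, $\mu\in(0,\mu_N]$ and $\lambda\in(0,\lambda_1)$. Then \eqref{P} has a solution which minimizes $\J$ on $\cN_*$, and a second solution with strictly larger energy.
\end{Th}

The proofs are organized as follows. In Section \ref{SLim} we express the energy along rays through three scalar quantities and we estimate projected instantons. Theorem \ref{Main} is proved in Section \ref{SGround}. The threshold is defined by a quotient, like the coupling threshold in \cite{FGS}, and the main point is compactness as $\lambda\downarrow\lambda^*$. This is delicate for $N=6$, $\mu=1$, where the gain due to $\lambda$ and the loss due to the boundary have the same order. We identify the least $\lambda$ compatible with concentration by means of the Bianchi--Egnell inequality \cite{BE}, and we show that a logarithmic term of the next order places $\lambda^*$ strictly below it. Higher order terms are used to a similar end in \cite{Konig}. In Section \ref{STwo} we prove Theorem \ref{Two} by a two-parameter version of the fibering method \cite{DP}. The splitting into two branches and the estimate of the upper level follow ideas of Tarantello \cite{Tarantello}.

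In Section \ref{SNon} we show that the bound $\mu_N$ cannot be improved.

\begin{Th}\label{Non}
Problem \eqref{P} has no solution in each of the following cases:
\begin{enumerate}
\item $N=4,5,6$, $\mu>\mu_N$ and $\lambda\le\lambda_1\big(1-(\mu_N/\mu)^{2/q}\big)$;
\item $N=6$, $\mu=1$, $\Omega$ is smooth and strictly starshaped, and $\lambda<\lambda_0$, for a suitable $\lambda_0=\lambda_0(\Omega)>0$.
\end{enumerate}
\end{Th}

In \cite{DM} these statements are obtained for $\lambda\le0$. The three theorems together give

\begin{Cor}
Let $N=4,5$. Problem \eqref{P} has a solution for every $\lambda\in(0,\lambda_1)$ if and only if $\mu\le\mu_N$.
\end{Cor}

We do not decide for which $\lambda$ between the bounds of Theorem \ref{Non} and $\lambda^*(\mu)$ there are solutions; by Theorem \ref{Main}, none of them can be a ground state.

Functions in $H_0^1(\Omega)$ are extended by zero, and integrals are over $\R^N$ unless otherwise indicated. The scalar product of $\cD$ is $\langle\cdot,\cdot\rangle$, and $c,C$ are positive constants whose values may vary.

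\section{The limit problem}\label{SLim}

Testing the first equation with a positive first eigenfunction $\vp_1$ shows that \eqref{P} has no solution for $\lambda\geq\lambda_1$. From now on $\lambda<\lambda_1$, so that $[\,\cdot\,]_\lambda$ is an equivalent norm on $H_0^1(\Omega)$.

We shall use three standard facts. First, weak limits of Palais--Smale sequences of $\J$ are critical points. Second, the Brezis--Lieb splitting holds for both $\int|u|^qv$ and $\int|v|^p$, see \cite[Theorem 2]{BL}. Third, a critical point with $u,v\geq0$ and $u\ne0$ solves \eqref{P}. Indeed, $w=u+v$ satisfies $|\Delta w|\le C(1+w^{p-2})w$, so $u,v\in C^2(\Omega)$ by the Brezis--Kato theorem \cite{BK} and elliptic regularity (up to the boundary if $\Omega$ is smooth). The second equation gives $v\neq0$, and the strong maximum principle applies.

Let
\[
Q_\lambda(u,v):=q[u]_\lambda^2+\|v\|^2,\qquad F(u,v):=\int\big(p|u|^qv+\mu|v|^p\big),\qquad R_\lambda:=S^{p/2}\frac{F}{Q_\lambda^{p/2}},
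\]
where $S$ is the best Sobolev constant. Then $q\J=\frac12Q_\lambda-\frac1pF$. If $F(u,v)>0$, then
\begin{equation}\label{ray}
\max_{t\ge0}\J(tu,tv)=\E(R_\lambda(u,v)),\qquad\hbox{where }\ \E(r):=\frac{S^{N/2}}{Nq}\,r^{-(N-2)/2}.
\end{equation}
The maximum is attained at the only nonzero point of the ray where $Q_\lambda=F$. At such a point
\begin{equation}\label{der}
\J=\frac{Q_\lambda}{Nq}=\E(R_\lambda),\qquad R_\lambda'=-\frac{pqR_\lambda}{Q_\lambda}\,\J'.
\end{equation}
For $u,v\neq0$ we put
\[
m(u,v):=\frac{[u]_\lambda}{\|v\|},\qquad X(u,v):=\frac{S^{p/2}\int|u|^qv}{[u]_\lambda^q\,\|v\|},\qquad Y(v):=\frac{S^{p/2}\|v\|_p^p}{\|v\|^p}.
\]
The quantities $X$ and $Y$ do not change when $u$ and $v$ are multiplied by two positive constants. Since $S$ is not attained in $H_0^1(\Omega)$, we have $Y<1$. Moreover
\begin{equation}\label{Psi}
R_\lambda=\Psi(m;X,Y):=\frac{pXm^q+\mu Y}{(1+qm^2)^{p/2}}.
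\end{equation}
In the limit problem ($\Omega=\R^N$, $\lambda=0$), two positive multiples of the same instanton have $X=Y=1$. Accordingly, let
\[
M=M(\mu):=\max_{m\geq0}\Psi(m;1,1)>0 .
\]

\begin{Lem}\label{LemM}
\begin{enumerate}
\item $M$ is attained at some $m>0$ if and only if $\mu\in\K_N$. If $N\le6$ and $\mu\ge\mu_N^*$, then $M=\mu$.
\item $R_0<M$ on $H\setminus\{(0,0)\}$.
\item If $\mu\notin\K_N$, $Q_0(u_n,v_n)\to\ell>0$ and $R_0(u_n,v_n)\to M$, then $\|u_n\|_p\to0$ and $S\|v_n\|_p^2\to\ell$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\rho(m)$ be the quotient defining $\mu_N^*$ in \eqref{mus}. We have $\Psi(0;1,1)=\mu$, and for $m>0$ the sign of $\Psi(m;1,1)-\mu$ is that of $\rho(m)-\mu$. Now $\rho(m)\to0$ as $m\to\infty$, and $\rho(m)\sim\frac2qm^{q-2}$ as $m\to0$. Thus $\rho$ attains its supremum for $N=4,5$ and is unbounded for $N\ge7$. For $N=6$, Bernoulli's inequality gives $\rho<1=\rho(0^+)$. This proves (1).

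With $a=\|u\|_p$ and $b=\|v\|_p$, the H\"older and Sobolev inequalities give
\[
F(u,v)\le pa^qb+\mu b^p\le M(qa^2+b^2)^{p/2}<MS^{-p/2}Q_0(u,v)^{p/2},
\]
which is (2). In the situation of (3), all these inequalities become equalities in the limit. By (1), equality in the second one requires $a=0$, and (3) follows.
\end{proof}

The instantons
\[
U_{\eps,y}(x)=[N(N-2)]^{\frac{N-2}4}\Big(\frac{\eps}{\eps^2+|x-y|^2}\Big)^{\frac{N-2}2}
\]
satisfy $-\Delta U=U^q$ and $\|U\|^2=\|U\|_p^p=S^{N/2}$. As in \cite{Rey}, we use their projections. Let $\Pi$ be the orthogonal projection of $\cD$ onto $H_0^1(\Omega)^\perp$, and
\[
h_{\eps,y}:=\Pi U_{\eps,y},\qquad W_{\eps,y}:=U_{\eps,y}-h_{\eps,y}\in H_0^1(\Omega),\qquad D(\eps,y):=S^{-N/2}\|h_{\eps,y}\|^2.
\]
We often omit the indices. Note that $-\Delta W=U^q$ in $\Omega$.

\begin{Lem}\label{LemW}
The map $\Pi$ preserves nonnegativity. For all $\eps>0$ and $y\in\R^N$ we have $0\le W\le U$ and
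\begin{equation}\label{YW}
\int U^qh=\|h\|^2,\qquad 1-Y(W)\le\frac p2D+\frac{p^2}2D^2 .
\end{equation}
If $y\in\Omega$ is fixed and $\eps\to0$, then $\|h\|_\infty=O(\eps^{(N-2)/2})$, $D=O(\eps^{N-2})$ and
\begin{equation}\label{test}
X(W,W)=1+\frac q2\lambda e_\eps+o(e_\eps),\qquad Y(W)=1+o(e_\eps),\qquad\hbox{where }e_\eps:=\frac{\|W\|_2^2}{\|W\|^2}\to0 .
\end{equation}
\end{Lem}

\begin{proof}
If $\vp\geq0$, the negative part of $\Pi\vp$ is dominated by $|\vp-\Pi\vp|\in H_0^1(\Omega)$. Hence it belongs to $H_0^1(\Omega)$, is orthogonal to $\Pi\vp$, and vanishes. Thus $h\geq0$, while $W\ge0$ by the maximum principle. Next, $\int U^qh=\langle U,h\rangle=\|h\|^2$ and $\|W\|^2=S^{N/2}(1-D)$. By convexity, $\|W\|_p^p\ge S^{N/2}(1-pD)$. So $Y(W)\ge(1-pD)(1+\frac p2D)$, which gives \eqref{YW}.

Let $\overline{B_r(y)}\subset\Omega$, and let $k=O(\eps^{(N-2)/2})$ be the value of $U$ on $\partial B_r(y)$. Since $h\le U$, the function $(h-k)^+$ has compact support in $\Omega$. It is therefore orthogonal to $h$, so $h\le k$. As $\int U^q=C\eps^{(N-2)/2}$, we get $D=O(\eps^{N-2})$. On the other hand $\|U\|_{L^2(\Omega)}\to0$, while $\eps^{2-N}\|U\|^2_{L^2(\Omega)}\to\infty$ because $\int_\Omega|x-y|^{4-2N}=\infty$ for $N\ge4$. Hence $e_\eps\to0$ and $D=o(e_\eps)$. We conclude by \eqref{YW} and $X(W,W)=Y(W)(1-\lambda e_\eps)^{-q/2}$.
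\end{proof}

\section{Positive ground states for \eqref{P}}\label{SGround}

\subsection{The threshold}
Let $\sigma(\lambda):=\sup_{H\setminus\{(0,0)\}}R_\lambda<\infty$.

\begin{Lem}\label{LemS}
\begin{enumerate}
\item $\sigma(\lambda)\ge M$, and the inequality is strict if $\mu\in\K_N$ and $\lambda>0$.
\item Problem \eqref{P} has a ground state if and only if $\sigma(\lambda)$ is attained. Every ground state maximizes $R_\lambda$.
\item If $\sigma(\lambda)>M$, then $\sigma(\lambda)$ is attained.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Any $m>0$ equals $m(tW,W)$ for some $t>0$. So it suffices to insert \eqref{test} in \eqref{Psi} and to use Lemma \ref{LemM}(1).

(2) Given $(u,v)$ with $R_\lambda(u,v)>0$, maximize $R_\lambda$ on the linear span of $(u,0)$ and $(0,v)$. By \eqref{der}, a maximizer normalized by $Q_\lambda=F$ belongs to $\cN$. Hence $\inf_\cN\J=\E(\sigma(\lambda))$, and ground states maximize $R_\lambda$. Conversely, if $(u,v)$ maximizes $R_\lambda$, so does $(|u|,|v|)$, and a multiple of this pair is a critical point of $\J$. Since $R_\lambda(0,v)=R_0(0,v)<M$, we have $u\neq0$, so this critical point is a ground state.

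(3) Take a maximizing sequence with $Q_\lambda(u_n,v_n)=1$, converging to $(u,v)$ weakly and a.e., and let $t=Q_\lambda(u,v)\in[0,1]$. Then $Q_0(u_n-u,v_n-v)\to1-t$. The Brezis--Lieb splitting and Lemma \ref{LemM}(2) yield
\[
\sigma(\lambda)\le\sigma(\lambda)t^{p/2}+M(1-t)^{p/2}.
\]
This forces $t=1$, so the convergence is strong.
\end{proof}

We define
\begin{equation}\label{lstar}
\lambda^*=\lambda^*(\mu):=\inf\bigg\{\frac{Q_0(u,v)-S\big(F(u,v)/M\big)^{2/p}}{q\|u\|_2^2}\ \bigg|\ (u,v)\in H,\ u\ne0,\ F(u,v)>0\bigg\}.
\end{equation}
The quotient is positive by Lemma \ref{LemM}(2). Testing with $(\vp_1,t\vp_1)$, where $\|\vp_1\|_2=1$ and $t>0$, we get
\begin{equation}\label{upper}
q(\lambda^*-\lambda_1)\le\lambda_1t^2-S\|\vp_1\|_p^2\Big(\frac{pt+\mu t^p}{M}\Big)^{2/p}
\end{equation}
whenever $pt+\mu t^p>0$. Taking $t$ small, we see that $0\le\lambda^*<\lambda_1$.

The quotient in \eqref{lstar} is less than, or equal to, $\lambda$ exactly when $R_\lambda(u,v)$ is greater than, or equal to, $M$. Thus $\sigma(\lambda)>M$ if and only if $\lambda>\lambda^*$, and Lemma \ref{LemS} gives

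\begin{Prop}\label{PropT}
A ground state exists if $\lambda\in(\lambda^*,\lambda_1)$, and does not exist if $\lambda<\lambda^*$ or $\lambda\le0$. Moreover $\sigma(\lambda^*)=M$, and $\lambda^*=0$ for $\mu\in\K_N$.
\end{Prop}

It remains to study $\lambda=\lambda^*$ for $\mu\notin\K_N$.

\begin{Lem}\label{LemC}
Let $\mu\notin\K_N$ and suppose that there is no ground state for $\lambda=\lambda^*$. Then $N=6$ and $\mu=1$. Moreover, if $(u_n,v_n)$ are ground states for $\lambda=\nu_n\downarrow\lambda^*$ and $z_n:=u_n/\|u_n\|$, then
\begin{equation}\label{conc}
\|v_n\|^2\to S^3,\qquad Y(v_n)\to1,\qquad \|v_n\|_2+\|z_n\|_2\to0,\qquad\int z_n^2v_n\to1 .
\end{equation}
\end{Lem}

\begin{proof}
From $Q_{\nu_n}\geq\frac{\lambda_1-\nu_n}{\lambda_1-\lambda^*}Q_{\lambda^*}$ we get $\sigma(\nu_n)\to M=\mu$. Hence
\[
Q_{\nu_n}(u_n,v_n)\to\ell:=S^{N/2}\mu^{-(N-2)/2}.
\]
Any weak limit point of $(u_n,v_n)$ is a critical point of $\J$ for $\lambda=\lambda^*$, with $Q_{\lambda^*}\le\ell$. If it were nonzero, it would attain $\sigma(\lambda^*)$ by \eqref{der}. So $(u_n,v_n)\to(0,0)$ weakly in $H$ and strongly in $L^2$. By Lemma \ref{LemM}(3), $\|u_n\|_p\to0$ and $S\|v_n\|_p^2\to\ell$. The first equation gives
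\[
c\|u_n\|_p^2\le[u_n]_{\nu_n}^2\le\|u_n\|_p^q\|v_n\|_p ,
\]
which is impossible if $q>2$. Thus $N=6$, $p=3$ and $q=2$. The same inequality gives $\|u_n\|\to0$, so $\|v_n\|^2\to\ell$ and $Y(v_n)\to1$.

Let $G$ be the inverse of the Dirichlet Laplacian in $\Omega$ and $\Gamma$ the fundamental solution in $\R^6$, so that $|Gf|\le\Gamma*|f|$. By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{HLS}
\|\Gamma*(f_1f_2)\|_2\le C\|f_1f_2\|_{6/5}\le C\|f_1\|_2\|f_2\|_3 .
\end{equation}
The first equation reads
\begin{equation}\label{zeq}
z_n=\nu_nGz_n+G(v_nz_n),
\end{equation}
whence $(1-\nu_n/\lambda_1)\|z_n\|_2\le C\|v_n\|_2\to0$. Therefore
\[
1+o(1)=[z_n]^2_{\nu_n}=\int z_n^2v_n\le S^{-1}\|v_n\|_3=\frac1\mu+o(1).
\]
Since $\mu\notin\K_6$, it follows that $\mu=1$, and \eqref{conc} holds.
\end{proof}

\subsection{The case $N=6$, $\mu=1$}
In this subsection $M=1$ and $U_{\eps,y}=24\eps^2(\eps^2+|x-y|^2)^{-2}$. For $0<Y\leq1$ we have
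\begin{equation}\label{crit}
\sup_{m>0}\Psi(m;X,Y)>1\quad\Longleftrightarrow\quad X>1\ \hbox{ and }\ (X-1)^2(X+2)>2(1-Y).
\end{equation}
Indeed, $\Psi\le M=1$ if $X\le1$. If $X>1$, put $l=(1+2m^2)^{-1/2}\in(0,1)$. Then $\Psi=\frac32Xl-(\frac32X-Y)l^3$, which attains its maximum $X^{3/2}(3X-2Y)^{-1/2}$ at $l^2=X/(3X-2Y)<1$. Since $X^3-3X+2=(X-1)^2(X+2)$, we obtain \eqref{crit}.

The next lemma provides a substitute, valid in any domain, for the minimum of the Robin function.

\begin{Lem}\label{LemTau}
The function $\tau(\eps):=\inf_{y\in\R^6}\eps^{-4}D(\eps,y)$ is nonincreasing, and $\tau:=\lim_{\eps\to0}\tau(\eps)\in(0,\infty)$. If $D(\eps_n,y_n)\to0$, then $\eps_n\to0$.
\end{Lem}

\begin{proof}
Let $V_\eps=\eps^{-2}U_{\eps,y}$. If $\delta<\eps$, then $V_\delta\geq V_\eps$. Both functions are superharmonic and $\Pi$ preserves nonnegativity, so
\[
\|\Pi V_\delta\|^2-\|\Pi V_\eps\|^2=\langle V_\delta+V_\eps,\Pi(V_\delta-V_\eps)\rangle\ge0 .
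\]
This proves the monotonicity, and $\tau<\infty$ by Lemma \ref{LemW}. Choose $r$ with $|B_r(0)|=|\Omega|$. Since $h=U$ a.e.\ outside $\Omega$,
\[
C\,D(\eps,y)^{3/2}\ge\int_{\R^6\setminus\Omega}U_{\eps,y}^3\ge\int_{|x|>r/\eps}U_{1,0}^3 ,
\]
which gives the remaining claims.
\end{proof}

Let $a:=S^{-3}\|U_{1,0}\|_2^2$, so that $\|U_{\eps,y}\|_2^2=aS^3\eps^2$.

\begin{Lem}\label{LemLog}
If $\sqrt\tau/a\le\lambda<\lambda_1$, then $\sigma(\lambda)>1$.
\end{Lem}

\begin{proof}
Since $\tau(\eps)\le\tau$, we can choose $y=y_\eps$ with $D(\eps,y)\le\tau\eps^4+\eps^6$. By \eqref{YW}, as $\eps\to0$,
\begin{equation}\label{loss}
\int U^2h=\|h\|^2=O(\eps^4),\qquad 2(1-Y(W))\le3\tau\eps^4+O(\eps^6).
\end{equation}
In particular $\int_{\R^6\setminus\Omega}U^3\to0$, so $\operatorname{dist}(y,\Omega)\to0$. Hence $\Omega$ is contained in the ball $B$ with centre $y$ and radius $1+\operatorname{diam}\Omega$. Put
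\[
r=|x-y|,\qquad\phi=1+\frac\lambda4r^2,\qquad u=\phi W,\qquad I=\int u^2W .
\]
Then $I\le\int_B\phi^2U^3\le S^3+C\eps^2$. Testing $-\Delta W=U^2$ with $\phi^2W$ and using $W(U^2-W^2)\le2U^2h$, we obtain
\[
\|u\|^2=\int\phi^2WU^2+\int|\nabla\phi|^2W^2\le I+\frac{\lambda^2}4\int r^2W^2+C\eps^4 .
\]
Since $\phi^2\ge1+\lambda r^2/2$ and $W^2\ge U^2-2Uh$, it follows that
\[
I-[u]_\lambda^2\ge\int\Big(\lambda+\frac{\lambda^2}4r^2\Big)W^2-C\eps^4\ge\int_B\Big(\lambda+\frac{\lambda^2}4r^2\Big)U^2-C\int_BUh-C\eps^4 .
\]
By direct computation, $\int_BU^2=aS^3\eps^2+O(\eps^4)$ and $\int_Br^2U^2\ge c\eps^4|\log\eps|$, while
\[
\int_BUh\le\|U\|_{L^{3/2}(B)}\|h\|_3\le C\eps^4|\log\eps|^{2/3}.
\]
Thus $I-[u]_\lambda^2\ge\lambda aS^3\eps^2+c\eps^4|\log\eps|$ for small $\eps$. As $\|W\|\le S^{3/2}$, the number $X=X(u,W)$ satisfies
\[
X-1\ge\frac{I}{[u]_\lambda^2}-1\ge\frac{I-[u]_\lambda^2}{I}\ge\sqrt\tau\,\eps^2+c\eps^4|\log\eps| .
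\]
By \eqref{loss}, $(X-1)^2(X+2)\ge3\tau\eps^4+c\eps^6|\log\eps|>2(1-Y(W))$ for small $\eps$. By \eqref{crit}, $R_\lambda(tu,W)>1$ for some $t>0$.
\end{proof}

For the estimate in the opposite direction we use two results of \cite{BE}. For all $v,\omega\in\mathcal D^{1,2}(\R^6)$,
\begin{gather}
\inf_{\alpha\in\R,\ \eps>0,\ y\in\R^6}\|v-\alpha U_{\eps,y}\|^2\le C\big(\|v\|^2-S\|v\|_3^2\big),\label{BE1}\\
\|\omega\|^2\ge2\int U_{1,0}\,\omega^2\quad\hbox{if }\langle\omega,U_{1,0}\rangle=0 .\label{BE2}
\end{gather}

\begin{Lem}\label{LemBE}
Let $0\le v_n\in H_0^1(\Omega)$, $\|v_n\|^2\to S^3$ and $Y(v_n)\to1$. Then, along a subsequence, $v_n=\alpha_n(U_n+w_n)$ with $U_n=U_{\eps_n,y_n}$, $\alpha_n\to1$, $\|w_n\|\to0$, $\eps_n\to0$ and
\[
2(1-Y(v_n))\ge(3\tau+o(1))\eps_n^4 .
\]
\end{Lem}

\begin{proof}
Choose $(\eps_n,y_n)$ almost optimal in \eqref{BE1} and project $v_n$ orthogonally on $\R U_n$. Since $\langle v_n,U_n\rangle=\int U_n^2v_n>0$, this gives the decomposition, with $\alpha_n\to1$, $\langle w_n,U_n\rangle=0$ and $0<\|w_n\|^2\le C(1-Y(v_n))$. Expanding $Y(U_n+w_n)$, we find
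\begin{equation}\label{exp}
2(1-Y(v_n))=3S^{-3}\Big(\|w_n\|^2-2\int U_nw_n^2\Big)+O(\|w_n\|^3).
\end{equation}
Let $h_n=\Pi U_n$. From $\langle v_n,h_n\rangle=0$ we get $\langle w_n,h_n\rangle=-\|h_n\|^2$. Hence $\|h_n\|\le\|w_n\|\to0$, and $\eps_n\to0$ by Lemma \ref{LemTau}.

Apply to $w_n/\|w_n\|$ and $h_n/\|h_n\|$ the isometry $f\mapsto\eps_n^2f(y_n+\eps_n\,\cdot)$, which sends $U_n$ to $U=U_{1,0}$, and call the results $\omega_n$ and $\eta_n$. We may assume that $\omega_n\weak\omega$, and then $\langle\omega,U\rangle=0$. Since $\eta_n\ge0$ and $\int U^2\eta_n=\|h_n\|\to0$, we have $\eta_n\weak0$. By \eqref{BE2} and the weak continuity of $\omega\mapsto\int U\omega^2$,
\[
\frac{\|h_n\|^2}{\|w_n\|^2}=\langle\omega_n-\omega,\eta_n\rangle^2+o(1)\le1-\|\omega\|^2+o(1)\le1-2\int U\omega_n^2+o(1).
\]
So \eqref{exp} gives $2(1-Y(v_n))\ge3D(\eps_n,y_n)+o(\|w_n\|^2)$. The error term is $o(1-Y(v_n))$, and $D(\eps_n,y_n)\geq\tau(\eps_n)\eps_n^4$. The lemma follows.
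\end{proof}

\subsection{Existence at the threshold}

\begin{Prop}\label{PropE}
If $\mu\notin\K_N$, then \eqref{P} has a ground state for $\lambda=\lambda^*$.
\end{Prop}

\begin{proof}
Suppose not. By Lemma \ref{LemC}, $N=6$ and $\mu=1$. We take $\nu_n,u_n,v_n,z_n$ from that lemma and decompose $v_n$ by Lemma \ref{LemBE}. We claim that
\begin{equation}\label{claim}
\|z_n\|_2^2\le(a+o(1))\eps_n^2 .
\end{equation}
For $s,t\geq0$ one has $|s-t|^3\le(s-t)^2(2s+t)=2s^3+t^3-3s^2t$. Take $s=z_n$, $t=S^{-3/2}v_n$ and integrate. By \eqref{conc} and $\|z_n\|_3^3\le S^{-3/2}$, we get $\|z_n-S^{-3/2}v_n\|_3\to0$, and so $\|z_n-S^{-3/2}U_n\|_3\to0$. Now write
\[
\alpha_n^{-1}v_nz_n=S^{-3/2}U_n^2+U_n(z_n-S^{-3/2}U_n)+z_nw_n .
\]
Since $\Gamma*U_n^2=U_n$, inequality \eqref{HLS} yields
\begin{equation}\label{Gvz}
\|G(v_nz_n)\|_2\le\|\Gamma*(v_nz_n)\|_2\le(\sqrt a+o(1))\eps_n+o(\|z_n\|_2).
\end{equation}
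Let $f_n=z_n/\|z_n\|_2$; we may assume that $f_n\weak f$ in $L^2(\Omega)$. We have
\[
\|G(v_nf_n)\|_{L^1(\Omega)}\le C\|v_nf_n\|_1\le C\|v_n\|_2\to0 .
\]
So \eqref{zeq} gives $f=\lambda^*Gf$, and $f=0$ because $0\le\lambda^*<\lambda_1$. As $G$ is compact on $L^2(\Omega)$, it follows that $\|Gz_n\|_2=o(\|z_n\|_2)$. Together with \eqref{zeq} and \eqref{Gvz}, this proves \eqref{claim}.

Let $X_n=X(z_n,v_n)$, computed with $\lambda=\nu_n$. By the H\"older and Sobolev inequalities and \eqref{claim},
\[
X_n\le\big(1-\nu_n\|z_n\|_2^2\big)^{-1}\le1+(a\lambda^*+o(1))\eps_n^2 .
\]
Since $R_{\nu_n}(u_n,v_n)>1$, \eqref{crit} and Lemma \ref{LemBE} give $X_n>1$ and
\[
(X_n-1)^2(X_n+2)\ge(3\tau+o(1))\eps_n^4 .
\]
Hence $a\lambda^*\ge\sqrt\tau$. Then $\sigma(\lambda^*)>1$ by Lemma \ref{LemLog}, which contradicts Proposition \ref{PropT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) is contained in Proposition \ref{PropT}. Let $\mu\notin\K_N$. Propositions \ref{PropT} and \ref{PropE} give the existence range $[\lambda^*,\lambda_1)$. They also give $\lambda^*>0$, since there is no ground state for $\lambda=0$.

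A ground state for $\lambda=\lambda^*$ attains the infimum in \eqref{lstar}, where now $F/M=\|v\|_p^p+\frac p\mu\int|u|^qv$. The quotient of this pair decreases strictly when $\mu$ decreases, so $\lambda^*$ is strictly increasing on $\R\setminus\K_N$.

The first inequality in \eqref{bounds} follows from \eqref{upper} on dropping the term $\mu t^p$ and taking $t=\delta\mu^{-1/q}$, with $\delta=\delta(\Omega)$ small. For the second, let $\theta=(\mu_N^*/\mu)^{2/q}$ and $\lambda=(1-\theta)\lambda_1$. Then $Q_\lambda(u,v)\ge Q_0(\sqrt\theta u,v)$ and
\[
F(u,v)=\frac{\mu}{\mu_N^*}\int\big(p|\sqrt\theta u|^qv+\mu_N^*|v|^p\big).
\]
Lemma \ref{LemM}, applied with $\mu_N^*$ in place of $\mu$, shows that $R_\lambda<\mu=M$ everywhere. So there is no ground state for this $\lambda$, that is, $\lambda<\lambda^*$.
\end{proof}

\section{Two positive solutions for $N=4,5$}\label{STwo}

In this section $N=4,5$, so that $p>3$, and $0<\mu\le\mu_N$, $0<\lambda<\lambda_1$. Let $g(m):=m^{p-3}-m^{p-1}$ and $m_0:=\sqrt{(p-3)/(p-1)}$. The function $g$ increases from $0$ to $\mu_N$ on $[0,m_0]$ and decreases afterwards, and
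\begin{equation}\label{dPsi}
\partial_m\Psi(m;X,Y)=\frac{pq\,m\,\big(Xg(m)-\mu Y\big)}{(1+qm^2)^{p/2+1}} .
\end{equation}
For $X,Y>0$ define
\[
\Psi_+(X,Y):=\max_{m\ge m_0}\Psi(m;X,Y),\qquad\Psi_-(X,Y):=\min_{0\le m\le m_0}\Psi(m;X,Y),
\]
so that $0<\Psi_-\le\Psi_+$. By \eqref{dPsi}, these extrema are attained at unique points $m_\pm(X,Y)>0$, which depend continuously on $(X,Y)$. If $\mu Y<\mu_NX$, then $m_-<m_0<m_+$ are the two roots of $Xg(m)=\mu Y$, and $\Psi_-<\Psi_+$. Otherwise $m_\pm=m_0$.

Since $\Psi$ is linear in $(X,Y)$, the function $\Psi_+$ is convex and $\Psi_-$ is concave. They have the continuous subgradient, respectively supergradient,
\[
(1+qm_\pm^2)^{-p/2}\,(pm_\pm^q,\ \mu).
\]
Hence $\Psi_\pm$ are of class $C^1$ on $(0,\infty)^2$, with strictly positive partial derivatives. On the open set $\cA:=\{(u,v)\in H\mid\int|u|^qv>0\}$ we consider the $C^1$-functionals
\[
\Phi_\pm(u,v):=\Psi_\pm\big(X(u,v),Y(v)\big).
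\]
They are bounded, because $X\le CY^{1/p}$ and $Y<1$. We put
\[
\sigma_\pm:=\sup_\cA\Phi_\pm,\qquad c_\pm:=\E(\sigma_\pm),\qquad c_\infty:=\E(\mu).
\]
By \eqref{test},
\begin{equation}\label{strict}
\sigma_\pm>\Psi_\pm(1,1).
\end{equation}
If $(u,v)\in\cN_*$, then $(u,v)\in\cA$, and $R_\lambda'(u,v)[(u,0)]=0$ by \eqref{der}. This means that $\partial_m\Psi=0$, so $m(u,v)\in\{m_-,m_+\}$ and $R_\lambda(u,v)\le\Phi_+(u,v)$. Therefore
\begin{equation}\label{least}
\J\ge c_+\quad\hbox{on }\cN_* .
\end{equation}

\begin{Lem}\label{LemPS}
For each choice of the sign there is a solution $(u,v)$ of \eqref{P} such that one of the following holds:
\begin{enumerate}
\item $\J(u,v)=c_\pm$, $\Phi_\pm(u,v)=\sigma_\pm$ and $X(u,v)>1$;
\item $\J(u,v)\le c_\pm-c_\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take a maximizing sequence for $\Phi_\pm$ with nonnegative components and $[u_n]_\lambda=\|v_n\|=1$. By \eqref{strict} and $Y<1$, there is $\delta>0$ such that, along any maximizing sequence, $(X,Y)$ eventually lies in the compact set
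\[
\{1+\delta\le X\le C,\ c\le Y\le1\}.
\]
On this set $\mu Y<\mu_NX$; here we use $\mu\le\mu_N$. Since $X>1$, closed balls of a fixed radius centred at $(u_n,v_n)$ are contained in $\cA$. By Ekeland's principle, after a perturbation which tends to zero in $H$, we may assume that $\Phi_\pm'(u_n,v_n)\to0$. Let $X_n,Y_n$ be the corresponding values of $X,Y$.

We now multiply $u_n$ and $v_n$ by positive constants so that $m(u_n,v_n)=m_\pm(X_n,Y_n)$ and $Q_\lambda=F$. These constants are bounded and bounded away from zero, so we still have $\Phi'_\pm(u_n,v_n)\to0$. At the new points $\partial_m\Psi=0$, hence $R_\lambda=\Phi_\pm$ and $R'_\lambda=\Phi'_\pm$. By \eqref{der} and the invariance of $\Phi_\pm$ under the two scalings,
\[
(u_n,v_n)\in\cN,\qquad\J(u_n,v_n)\to c_\pm,\qquad\J'(u_n,v_n)\to0,\qquad [u_n]_\lambda\geq c .
\]
Since $\int|u_n|^qv_n=[u_n]_\lambda^2$, the inequality $X_n\ge1+\delta$ becomes
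\begin{equation}\label{key}
[u_n]_\lambda^{q-2}\,\|v_n\|\le\frac{S^{p/2}}{1+\delta}.
\end{equation}

Along a subsequence, $(u_n,v_n)$ converges weakly and a.e.\ to a critical point $(u,v)$ with $u,v\ge0$, and $\|u_n-u\|\to A$, $\|v_n-v\|\to B$. Subtracting the Nehari identities and using the Brezis--Lieb splitting, we get
\[
A^2=\lim\int|u_n-u|^q(v_n-v)\le S^{-p/2}A^qB,\qquad B^2=A^2+\mu\lim\|v_n-v\|_p^p .
\]
If $A>0$, then $A^{q-2}B\ge S^{p/2}$. This contradicts \eqref{key}, because $q>2$, $A\le\liminf[u_n]_\lambda$ and $B\le\liminf\|v_n\|$. Thus $A=0$, so $u\ne0$ and $(u,v)$ solves \eqref{P}. Moreover
\[
c_\pm=\J(u,v)+\frac{B^2}{Nq},\qquad B^2\le\mu S^{-p/2}B^p .
\]
If $B=0$, the convergence is strong and (1) holds. If $B>0$, then $B^2\ge Nq\,c_\infty$ and (2) holds.
\end{proof}

For the sign $+$, alternative (2) is excluded by \eqref{least}. So \eqref{P} has a solution $(u,v)$ with
\begin{equation}\label{first}
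\J(u,v)=c_+=\min_{\cN_*}\J .
\end{equation}
It satisfies $X(u,v)>1$ and $R_\lambda(u,v)=\Phi_+(u,v)>\Phi_-(u,v)$, hence $m(u,v)=m_+>m_0$.

\begin{Lem}\label{LemLevel}
$c_-<c_++c_\infty$.
\end{Lem}

\begin{proof}
Let $(u,v)$ be the solution in \eqref{first}. Fix $y\in\Omega$ and let $W=W_{\eps,y}$. Along the path $(u,v+tW)\in\cA$, $t\ge0$, the continuous function $m-m_-(X,Y)$ is positive at $t=0$. As $t\to\infty$, it tends to $-m_-(X(u,W),Y(W))<0$. So at some point of the path $R_\lambda=\Phi_-\le\sigma_-$, and \eqref{ray} gives
\begin{equation}\label{link}
c_-\le\sup_{s,t\ge0}\J(su,sv+tW).
\end{equation}

By the equations for $v$ and $W$,
\[
I_\eps:=\langle v,W\rangle=\int(\mu v^q+u^q)W=\int vU^q .
\]
As $\eps\to0$ we have $I_\eps\to0$, and $I_\eps\ge c\eps^{(N-2)/2}$ because $v\geq c$ near $y$. Furthermore, by Lemma \ref{LemW} and since $U^{q-1}\weak0$ in $L^{N/2}$,
\[
0\le I_\eps-\int vW^q\le q\|h\|_\infty\int vU^{q-1}=o(I_\eps).
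\]
For $\alpha,\beta\geq0$ we have
\[
(\alpha+\beta)^p\ge\alpha^p+\beta^p+p\alpha^q\beta+p\alpha\beta^q,
\]
as one sees by integrating $(\xi+\zeta)^{p-2}\ge\xi^{p-2}+\zeta^{p-2}$ over $[0,\alpha]\times[0,\beta]$. Consequently
\[
\J(su,sv+tW)\le\J(su,sv)+\J(0,tW)+\frac1q(s-s^q)tI_\eps-\frac\mu qst^q\int vW^q=:E_\eps(s,t).
\]
For small $\eps$, $E_\eps(s,t)\le C(s^2+t^2)-c(s^p+t^p)$. Moreover $E_\eps$ converges locally uniformly on $[0,\infty)^2$ to
\[
Nc_+\Big(\frac{s^2}2-\frac{s^p}p\Big)+\frac{S^{N/2}}q\Big(\frac{t^2}2-\frac{\mu t^p}p\Big),
\]
whose only maximum point is $(1,t_0)$, with $t_0=\mu^{-1/(p-2)}$. So the maximum points of $E_\eps$ tend to $(1,t_0)$. Finally, $\J(su,sv)\le c_+$ and $\J(0,tW)\le\E(\mu Y(W))=c_\infty+O(\eps^{N-2})$. Therefore
\[
\max E_\eps\le c_++c_\infty+O(\eps^{N-2})-\Big(\frac\mu qt_0^q+o(1)\Big)I_\eps<c_++c_\infty
\]
for small $\eps$, and we conclude by \eqref{link}.
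\end{proof}

\begin{proof}[Proof of Theorem \ref{Two}]
The first solution is given by \eqref{first}. For the sign $-$, alternative (2) of Lemma \ref{LemPS} is excluded by \eqref{least} and Lemma \ref{LemLevel}. So there is a solution $(\tilde u,\tilde v)$ at the level $c_-$ with $X(\tilde u,\tilde v)>1$ and $\Phi_-(\tilde u,\tilde v)=\sigma_-$. Then $\sigma_-<\Phi_+(\tilde u,\tilde v)\le\sigma_+$, that is, $c_->c_+$.
\end{proof}

\section{Nonexistence results}\label{SNon}

\begin{proof}[Proof of (1) of Theorem \ref{Non}]
Let $\Theta=(\mu/\mu_N)^{2/q}>1$. By \eqref{mus}, $\mu_Nm^{3-p}+m^2\ge1$ for all $m>0$. Replacing $m$ by $m/\sqrt\Theta$, we get $\mu m^{3-p}+m^2\ge\Theta$.

Let $(u,v)$ solve \eqref{P}. Picone's inequality $\|\vp\|^2\geq\int_\Omega\frac{-\Delta v}{v}\vp^2$ holds for $\vp\in C_c^\infty(\Omega)$, and by Fatou's lemma also for $\vp=u$. Thus
\[
\|u\|^2\ge\int_\Omega u^qv\Big(\mu\Big(\frac uv\Big)^{3-p}+\Big(\frac uv\Big)^2\Big)\ge\Theta\int_\Omega u^qv=\Theta\big(\|u\|^2-\lambda\|u\|_2^2\big).
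\]
It follows that $\lambda\ge(1-\Theta^{-1})\lambda_1$. In case of equality $u$ would be a first eigenfunction, so $u^{p-3}v\equiv\lambda_1-\lambda>0$. Then $u+v\ge c>0$ in $\Omega$, which is impossible for a function in $H_0^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{Non}]
We may assume that $x\cdot\mathbf n\ge c>0$ on $\partial\Omega$, where $\mathbf n$ is the outer normal. Let $(u,v)$ solve \eqref{P} with $\lambda\le\lambda_1/2$. Testing the first equation with $v$ and the second with $u$, we obtain $\|u\|_3^3=\lambda\int uv$. So $\lambda>0$. Using also $u=\lambda Gu+G(uv)$ and \eqref{HLS}, we get
\[
\|u\|_3^3\le\lambda\|u\|_2\|v\|_2,\qquad\|u\|_2\le C\|u\|_3\|v\|_2 .
\]
The Poho\v{z}aev identity for \eqref{P}, see \cite[Section 4]{DM}, is
\[
\lambda\|u\|_2^2=\int_{\partial\Omega}\Big(\frac12|\partial_{\mathbf n}u|^2+\frac14|\partial_{\mathbf n}v|^2\Big)\,x\cdot\mathbf n .
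\]
Since $v^2\le-\Delta v$, it gives
\[
\|v\|_2^4\le\Big(\int_{\partial\Omega}\partial_{\mathbf n}v\Big)^2\le C\lambda\|u\|_2^2 .
\]
Combining these inequalities,
\[
\|u\|_2^3\le C\|u\|_3^3\|v\|_2^3\le C\lambda\|u\|_2\|v\|_2^4\le C\lambda^2\|u\|_2^3,
\]
where $C$ depends only on $\Omega$. Hence $\lambda\ge C^{-1/2}$, and we may take $\lambda_0=\min\{\lambda_1/2,C^{-1/2}\}$.
\end{proof}

\end{document}
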